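# The Eigentime Identity for Markov Processes

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For an irreducible continuous-time chain on a finite set, Kemeny's constant is the sum of the reciprocals of the non-zero eigenvalues of the negative generator. We determine what becomes of this identity for an arbitrary ergodic Borel right process, without reversibility, duality, or a sector condition. Kemeny's constant is finite if and only if the symmetric part of the resolvent has finite trace. In that case the spectrum is discrete, and the identity holds if and only if almost every state is regular. The generalized eigenfunctions are then complete, and every square-integrable function has a summable eigenfunction expansion. In general the defect in the identity lies between one half of the mean return time and the whole of it, and is given exactly by two Weyl laws. A conjecture of Fitzsimmons on the finiteness of Kemeny's constant is proved in one direction and disproved in the other.

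*AMS 2020 Mathematics Subject Classification:* Primary 60J25; Secondary 60J27, 60J35, 60J45, 47B44.

*Keywords and phrases:* Kemeny's constant; eigentime identity; hitting time; regular point; trace formula; completeness; Weyl law; Ray space.

## 1. Introduction

Let $X$ be a Borel right process [23] on a Lusin space $(E,\mathcal E)$, with honest semigroup $(P_t)$ and stationary distribution $\pi$. Our only standing hypothesis is ergodicity: the $(P_t)$-invariant elements of $L^2(\pi)$ are constant. With $T_y:=\inf\{t>0:X_t=y\}$, Kemeny's constant is
$$\kappa:=\int_E\mathbf E^\pi[T_y]\,\pi(dy)\in[0,\infty].\tag{1.1}$$
For Hunt processes in duality that hit points, Fitzsimmons [10] proved that $\mathbf E^\pi$ can be replaced in (1.1) by $\mathbf E^x$, for any $x$. This extends results of Kemeny and Snell [16] and Pinsky [21]. Two questions remain: when is the constant finite, and what is its value?

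For finite $E$ the value is given by the *eigentime identity* [1; Prop. 3.13], [8]:
$$\kappa=\sum_{n\ge1}\operatorname{Re}\frac1{\lambda_n},\tag{1.2}$$
where $-\lambda_1,-\lambda_2,\dots$ are the non-zero eigenvalues of the generator. Mao [18] proved (1.2) for reversible countable chains, and Cheng and Mao [7] for one-dimensional diffusions, which are also reversible. Non-reversible processes with diagonalizable generator are discussed in [19]. For a general countable chain, $\kappa$ is the sum of the diagonal entries of the deviation matrix [4]. That does not give (1.2), because the operator need not be of trace class when $\kappa<\infty$; see Example (6.4). As for finiteness, Pinsky's criterion for diffusions led to a general conjecture in [10; Rem. (5.13)].

We answer both questions. First, $\kappa<\infty$ if and only if the symmetric part of the resolvent has finite trace. Second, define the mean return time
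$$\rho:=\int_E\mathbf E^y[T_y]\,\pi(dy).\tag{1.3}$$
If $\kappa<\infty$, then the spectrum is discrete and
$$\kappa=\sum_{n\ge1}\operatorname{Re}\frac1{\lambda_n}+\delta,\qquad \frac\rho2\le\delta\le\rho .\tag{1.4}$$
Thus (1.2) holds if and only if $\pi$-almost every state $y$ is *regular*, meaning that $\mathbf P^y[T_y=0]=1$. We give an exact formula for $\delta$, and both bounds in (1.4) are attained. When $\rho=0$ we also obtain an eigenfunction expansion of $P_t$.

The operator theory we use belongs to the work of Livšic and Krein on dissipative operators with trace-class imaginary part [13; Chs. IV, V]; we prove the version we need. The main new ingredient is Theorem (3.9), which computes the trace of the symmetrized resolvent from hitting times. For Lévy processes on the circle it reduces to the Kesten–Bretagnolle test [17], [6] for hitting points.

Section 2 treats countable chains, where the trace can be read off directly. The general theorems are in section 3, and the trace formula behind them is proved in section 4. Section 5 gives the expansion theorem, and section 6 has five examples.

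**Notation.** On the complex space $L^2=L^2(\pi)$, $(P_t)$ is a strongly continuous contraction semigroup, with generator $\mathcal L$ and resolvent $(U^\alpha)$. A hat denotes the adjoint; no dual process is implied. We put $\operatorname{Re}K:=(K+K^*)/2$. A *root vector* of $A$ is a non-zero element of some $\ker(A-\mu)^k$, and the root vectors are *complete* if their span is dense. Eigenvalues are repeated according to algebraic multiplicity. For $\alpha>0$,
$$\varphi^\alpha(x,y):=\mathbf E^x[e^{-\alpha T_y}],\qquad c^\alpha(y):=\alpha\,\mathbf E^\pi[e^{-\alpha T_y}],\qquad\tau(\alpha):=\operatorname{tr}\operatorname{Re}U^\alpha .$$
The trace is defined in $[0,\infty]$ by (2.4) below. The map $(\omega,y)\mapsto T_y(\omega)$ is the début of a measurable set, hence universally measurable, which suffices for our uses of Fubini's theorem. By right continuity, $X_{T_y}=y$ on $\{T_y<\infty\}$. The number $3.14159\dots$ is written $\varpi$.

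## 2. Countable Chains

**(2.1) Proposition.** *Suppose that $E$ is countable, $\pi\{y\}>0$ for all $y$, and $\kappa<\infty$. Then $U^1$ is compact, the root vectors of $\mathcal L$ are complete, and (1.2) holds.*

The idea is that $\tau(\alpha)$ differs from the corresponding sum over eigenvalues by a constant, which can be estimated by letting $\alpha\to\infty$. We need two lemmas. Neither requires $E$ to be countable.

**(2.2) Lemma.** *For each $y$, the function $\alpha\mapsto c^\alpha(y)$ is increasing, and*
$$0\le\frac1{c^\alpha(y)}-\frac1\alpha\le2\,\mathbf E^\pi[T_y],\qquad\lim_{\alpha\downarrow0}\Big(\frac1{c^\alpha(y)}-\frac1\alpha\Big)=\mathbf E^\pi[T_y].\tag{2.3}$$

*Proof.* Let $F(t):=\mathbf P^\pi[T_y\le t]$ for $t>0$. Then $F(t+s)-F(t)$ is the probability that $y$ is visited during $]t,t+s]$ but not during $]0,t]$. By stationarity this decreases in $t$, so $F$ is concave. By Khinchin's theorem [9; V.9], $T_y$ has the law of the product of a uniform variable on $[0,1]$ and an independent variable $Z\in[0,\infty]$. Hence $c^\alpha(y)=\mathbf E[(1-e^{-\alpha Z})/Z]$, which increases with $\alpha$.

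Since $(1-e^{-s})/s\ge1/(1+s)$ and $\mathbf E[Z]=2\mathbf E^\pi[T_y]$, Jensen's inequality gives the upper bound in (2.3). The other assertions follow from
$$\frac1{c^\alpha(y)}-\frac1\alpha=\frac{\mathbf E^\pi[(1-e^{-\alpha T_y})/\alpha]}{\mathbf E^\pi[e^{-\alpha T_y}]}.\qquad\square$$

Now let $(Q_t)$ be any strongly continuous contraction semigroup on a separable complex Hilbert space $\mathcal H$, with generator $-A$ and resolvent $V^z=(z+A)^{-1}$. Because $\operatorname{Re}\langle Ag,g\rangle\ge0$,
$$\operatorname{Re}\langle V^zf,f\rangle\ge(\operatorname{Re}z)\,\|V^zf\|^2,\qquad\operatorname{Re}z>0.\tag{2.4}$$
Equivalently, $I-2(\operatorname{Re}z)V^z$ is a contraction.

We use the following facts from [13; Chs. III, IV]. The trace of a trace-class operator is the sum of its eigenvalues (Lidskii's theorem). The eigenvalues $\zeta_j$ of a Hilbert–Schmidt operator $K$ are square summable, and $\det_2(I+K):=\prod_j(1+\zeta_j)e^{-\zeta_j}$ is continuous in the Hilbert–Schmidt norm. The ordinary determinant is continuous in the trace norm.

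**(2.5) Lemma.** *Suppose that $\operatorname{tr}\operatorname{Re}V^\alpha<\infty$ for some $\alpha>0$. Then the resolvent is Hilbert–Schmidt. If $\mu_n$ are the eigenvalues of $A$, there is a constant $\Delta\ge0$ such that*
$$\operatorname{tr}\operatorname{Re}V^\alpha=\sum_n\operatorname{Re}\frac1{\alpha+\mu_n}+\Delta<\infty,\qquad\forall\alpha>0.\tag{2.6}$$
*The closed span $\mathcal M$ of the root vectors of $A$ equals $\mathcal H$ if and only if $\Delta=0$. In any case $Q_t\mathcal H\subset\mathcal M$ for $t\ge2\Delta$.*

*Proof.* By (2.4), $V^\alpha$ is Hilbert–Schmidt. By the resolvent equation, so is every $V^z$ that exists, and $V^z-V^\alpha$ is of trace class. Apply the Gram–Schmidt procedure to the Jordan chains of $A$. This gives an orthonormal basis of $\mathcal M$ in which every $V^\alpha$ is triangular, with diagonal entries $(\alpha+\mu_n)^{-1}$.

The space $\mathcal N:=\mathcal M^\perp$ is invariant under $(Q_t^*)$. Let $W^z$ be the resolvent of $(Q^*_t)$ restricted to $\mathcal N$. Then (2.6) holds with $\operatorname{tr}\operatorname{Re}W^\alpha$ in place of $\Delta$.

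The operator $W^1$ has no non-zero eigenvalue. Indeed, suppose $W^1g=\bar\zeta g$ with $\zeta\ne0$. For some $k\ge1$, $\mathcal H$ is the sum of the kernel and the range of $(V^1-\zeta)^k$. The vector $g$ is orthogonal to both, so $g=0$.

It follows that $z\mapsto W^z$ is entire, and that its values are commuting quasinilpotent operators. By Lidskii's theorem, $W^z-W^1=(1-z)W^zW^1$ has trace zero. Thus $\Delta:=\operatorname{tr}\operatorname{Re}W^z$ does not depend on $z\in\mathbf C$, which proves (2.6). By (2.4), $\Delta=0$ if and only if $\mathcal N=\{0\}$.

For the last assertion we use the identity
$$\det[(I+K)^*(I+K)]=|{\det}_2(I+K)|^2\exp(2\operatorname{tr}\operatorname{Re}K),$$
valid if $K$ is Hilbert–Schmidt and $\operatorname{Re}K$ is of trace class. It is clear for matrices, and follows in general by taking limits of finite-dimensional compressions of $K$.

Let $x:=\operatorname{Re}z>0$. The contraction $C:=I-2xW^z$ has inverse $I+2xW^{-\bar z}$, and the identity gives $\det(C^*C)=e^{-4x\Delta}$. The eigenvalues of $C^*C$ are at most $1$, so each is at least $e^{-4x\Delta}$. Therefore $\|C^{-1}\|\le e^{2x\Delta}$. Together with $\|W^z\|\le1/x$, this shows that
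$$\|W^z\|\le e^{2\Delta|z|}/|\operatorname{Re}z|,\qquad\operatorname{Re}z\ne0 .$$
On the circle $|z|=r$ we have $|1+z^2/r^2|=2|\operatorname{Re}z|/r$. Apply the maximum principle to $(1+z^2/r^2)W^z$ and then take $r=|z|+1$. The result is $\|W^z\|\le2e^{2\Delta(|z|+1)}$ for all $z$.

For $g,h\in\mathcal N$, the Fourier transform of $1_{\{t>0\}}e^{-t}\langle Q_t^*g,h\rangle$ is $\xi\mapsto\langle W^{1+i\xi}g,h\rangle$, which is thus entire of exponential type at most $2\Delta$. By the Paley–Wiener theorem, $Q_t^*\mathcal N=\{0\}$ for $t\ge2\Delta$. This is the assertion. $\square$

Suppose that $\tau(1)<\infty$, and apply the lemma to $(P_t)$. Both the constants and the space $L^2_0$ of mean-zero functions are invariant, and $\mathcal L$ is injective on $L_0^2$ by ergodicity. So $\lambda_0=0$ is a simple eigenvalue of $-\mathcal L$. The others satisfy $\operatorname{Re}\lambda_n\ge0$ and $\sum_{n\ge1}|\lambda_n|^{-2}<\infty$. Since $|(\alpha+\lambda_n)^{-1}-\lambda_n^{-1}|\le\alpha|\lambda_n|^{-2}$, (2.6) yields
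$$\lim_{\alpha\downarrow0}\Big(\tau(\alpha)-\frac1\alpha\Big)=\sum_{n\ge1}\operatorname{Re}\frac1{\lambda_n}+\Delta<\infty,\qquad0\le\Delta\le\inf_{\alpha>0}\tau(\alpha).\tag{2.7}$$

*Proof of Proposition (2.1).* The strong Markov property at $T_y$, under $\mathbf P^\pi$, gives $\pi\{y\}=c^\alpha(y)U^\alpha(y,\{y\})$. Using the normalized indicators of points as a basis,
$$\tau(\alpha)=\sum_yU^\alpha(y,\{y\})=\sum_y\frac{\pi\{y\}}{c^\alpha(y)}.$$
By (2.3), $\tau(\alpha)$ is finite and the limit in (2.7) is $\kappa$. Each term $U^\alpha(y,\{y\})$ decreases to $0$ as $\alpha\to\infty$. Hence $\tau(\alpha)\to0$ and $\Delta=0$. $\square$

## 3. The General Case

We return to an arbitrary ergodic process. It is not assumed that $X$ hits points.

**(3.1) Theorem.** *The following are equivalent.*

*(i) $\kappa<\infty$.*

*(ii) $\operatorname{tr}\operatorname{Re}U^1<\infty$.*

*(iii) There is a finite measure $m$ such that $U^1(x,\cdot)\le m$ for $\pi$-a.e. $x$.*

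*(iv) $\rho<\infty$, some power of $U^1$ is of trace class, and $\sum_n\operatorname{Re}(1+\lambda_n)^{-1}<\infty$.*

Under these conditions $-\mathcal L$ has a Hilbert–Schmidt inverse $G$ on $L_0^2$. Let $s_1,s_2,\dots$ be the singular values of $G$, and define
$$N(r):=\operatorname{card}\{n\ge1:|\lambda_n|\le r\},\qquad S(r):=\operatorname{card}\{n\ge1:1/s_n\le r\}.$$

**(3.2) Theorem.** *Suppose that $\kappa<\infty$.*

*(a) There is a constant $\delta\in[\rho/2,\rho]$ such that*
$$\kappa=\sum_{n\ge1}\operatorname{Re}\frac1{\lambda_n}+\delta\tag{3.3}$$
*and, for every $\alpha>0$,*
$$\int_E\frac{\pi(dy)}{\alpha\,\mathbf E^\pi[e^{-\alpha T_y}]}=\sum_{n\ge0}\operatorname{Re}\frac1{\alpha+\lambda_n}+\delta.\tag{3.4}$$
*In particular, the eigentime identity holds if and only if $\pi$-a.e. state is regular.*

*(b) The root vectors of $\mathcal L$ are complete if and only if $\delta=\rho/2$, and if and only if every $P_t$ is injective on $L^2$. In any case their closed span contains $P_tL^2$ for $t\ge2\delta-\rho$, hence for $t\ge\rho$.*

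*(c) We have*
$$\lim_{r\to\infty}\frac{S(r)}r=\frac\rho\varpi,\qquad\lim_{r\to\infty}\frac{N(r)}r=\frac{2(\rho-\delta)}\varpi.\tag{3.5}$$
*Thus $\delta=\varpi\lim_{r\to\infty}[S(r)-N(r)/2]/r$.*

These theorems rest on the next two results, whose proofs occupy section 4. Let
$$H:=\{y:\mathbf P^\pi[T_y<\infty]>0\}=\{y:c^\alpha(y)>0\}.$$

**(3.6) Proposition.** *(a) Every atom of $\pi$ is regular. If $y\in H$, then $U^\alpha(y,\cdot)\ll\pi$ and*
$$\frac{1-\varphi^\alpha(y,y)}{c^\alpha(y)}=\mathbf E^y[T_y]=\lim_{\beta\to\infty}\frac1{c^\beta(y)},\qquad\forall\alpha>0.\tag{3.7}$$

*(b) For every bounded Borel $f\ge0$,*
$$c^\alpha(y)\,\hat U^\alpha f(y)=\int_Ef(x)\varphi^\alpha(x,y)\,\pi(dx),\qquad\pi\text{-a.e. }y.\tag{3.8}$$

So for $y\in H$, the operator $U^\alpha$ has kernel $\varphi^\alpha(x,y)/c^\alpha(y)$ with respect to $\pi$. Under duality hypotheses this is Hunt's formula for the capacitary potential of a point [5; VI.4].

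**(3.9) Theorem.** *For every $B\in\mathcal E$ and $\alpha>0$,*
$$\tau_B(\alpha):=\operatorname{tr}\big(1_B(\operatorname{Re}U^\alpha)1_B\big)=\int_B\frac{1+\varphi^\alpha(y,y)}{2c^\alpha(y)}\,\pi(dy),\tag{3.10}$$
*where both sides may be infinite.*

Suppose $\tau_B(\alpha)<\infty$. Then $1/c^\alpha$ is integrable over $B$, and it dominates $1/c^\beta$ for $\beta\ge\alpha$. So (3.7) and (3.10) give
$$\tau_B(\alpha)=\int_B\Big(\frac1{c^\alpha(y)}-\frac{\mathbf E^y[T_y]}2\Big)\pi(dy),\qquad\lim_{\beta\to\infty}\tau_B(\beta)=\frac12\int_B\mathbf E^y[T_y]\,\pi(dy)<\infty.\tag{3.11}$$

To compute traces, fix a refining sequence of finite Borel partitions $\mathcal P_n$ that generates $\mathcal E$. Sums over $\mathcal P_n$ omit the cells of measure zero. Put
$$\operatorname{tr}_nK:=\sum_{C\in\mathcal P_n}\frac{\langle K1_C,1_C\rangle}{\pi(C)}.$$
The conditional expectations $J_n$ given $\mathcal P_n$ increase to $I$. Hence $\operatorname{tr}_nK\to\operatorname{tr}K$ if $K$ is of trace class, and $\operatorname{tr}_nK\uparrow\operatorname{tr}K$ if $K$ is positive semidefinite. Also $\operatorname{tr}_nK=\operatorname{tr}_n\operatorname{Re}K$ if $K$ preserves real functions.

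*Proof of Theorem (3.1).* Assume (i). By (2.3), the measure $m(dy):=\pi(dy)/c^1(y)$ has mass at most $1+2\kappa$. In particular $\pi(H)=1$. By (3.8), $U^1(x,C)\le m(C)$ for a.e. $x$, for each $C\in\mathcal E$. Since $\mathcal E$ is generated by a countable algebra, (iii) follows.

If (iii) holds, then $\operatorname{tr}_nU^1\le m(E)$ for all $n$, and this gives (ii).

Assume (ii). By Lemma (2.5) and (3.11), $\rho<\infty$ and
$$\int_E\Big(\frac1{c^\alpha}-\frac1\alpha\Big)d\pi=\tau(\alpha)-\frac1\alpha+\frac\rho2,\qquad\forall\alpha>0.\tag{3.12}$$
By (2.7) the right side has a finite limit as $\alpha\downarrow0$. Fatou's lemma and (2.3) give (i). Lemma (2.5) also supplies the rest of (iv).

Finally assume (iv), with $(U^1)^p$ of trace class and $p\ge2$. We first check that $\pi(H)=1$. Being Hilbert–Schmidt, $(U^1)^p$ has a density. The measures $(U^1)^p(y,\cdot)$ and $U^\beta(y,\cdot)$ have the same null sets, so $U^\beta(y,\cdot)\ll\pi$ for a.e. $y$ and all $\beta>0$. If such a $y$ lies outside $H$, then the $1$-excessive function $\varphi^1(\cdot,y)$ vanishes a.e., and therefore also at $y$. This makes $\mathbf E^y[T_y]=\infty$. As $\rho<\infty$, we get $\pi(H)=1$.

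Let $F(\alpha):=\sum_{n\ge0}\operatorname{Re}(\alpha+\lambda_n)^{-1}$. Since $\sum|1+\lambda_n|^{-2}\le F(1)<\infty$, the series converges on $[1,\infty[$ and can be differentiated termwise. Its derivatives vanish at infinity. By the resolvent equation $(U^\alpha)^p$ is of trace class, and Lidskii's theorem gives
$$(-1)^{p-1}F^{(p-1)}(\alpha)=(p-1)!\operatorname{tr}(U^\alpha)^p.$$

Take a Borel set $B$ on which $c^1$ is bounded away from $0$. The functions $f_n(\alpha):=\operatorname{tr}_n(1_BU^\alpha1_B)$ are completely monotone. They converge to $\tau_B$, which is finite on $[1,\infty[$ by (3.10). Hence $\tau_B$ is completely monotone on $]1,\infty[$, and all derivatives converge there. Because $U^\alpha$ preserves positivity,
$$(-1)^{p-1}f_n^{(p-1)}(\alpha)=(p-1)!\operatorname{tr}_n\big(1_B(U^\alpha)^p1_B\big)\le(p-1)!\operatorname{tr}_n(U^\alpha)^p.$$
Let $n\to\infty$ and integrate $p-2$ times over $[\alpha,\infty[$, to obtain $-\tau_B'\le-F'$. Since $F\ge0$, one more integration and (3.11) give $\tau_B(2)\le F(2)+\rho/2$. Let $B$ increase to a set of full measure. By (3.10), $\tau(2)<\infty$, and (ii) follows from Lemma (2.5). $\square$

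*Proof of Theorem (3.2).* (a) Put $\delta:=\Delta+\rho/2$. By (3.11), $\tau(\alpha)\to\rho/2$ as $\alpha\to\infty$. So (2.7) shows that $\rho/2\le\delta\le\rho$. Formula (3.4) follows from (3.12) and (2.6). Letting $\alpha\downarrow0$ in (3.12), with the domination provided by (2.3), we obtain (3.3).

(b) Only the statement about injectivity is not contained in Lemma (2.5). The adjoint semigroup has the same $\tau$ and the conjugate eigenvalues, hence the same $\Delta$. If $\Delta=0$, the range of $\hat P_t$ contains a complete set of root vectors, so $P_t$ is injective. If $\Delta>0$, the range of $\hat P_{2\Delta}$ is not dense, so $P_{2\Delta}$ is not injective.

(c) We use the Tauberian theorem for the Stieltjes transform [3; Thm. 1.7.4] in the following form. If $r_n>0$ and $\sum_n\alpha/(\alpha^2+r_n^2)\to\ell\in[0,\infty[$ as $\alpha\to\infty$, then $\operatorname{card}\{n:r_n\le r\}/r\to2\ell/\varpi$.

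A direct computation shows that, for $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$,
$$\Big|\operatorname{Re}\frac1{\alpha+\lambda}-\frac\alpha{\alpha^2+|\lambda|^2}\Big|\le\frac{\operatorname{Re}\lambda}{\alpha^2+|\lambda|^2}\le\operatorname{Re}\frac1\lambda .$$
By (2.6) and dominated convergence, $\sum_{n\ge1}\alpha/(\alpha^2+|\lambda_n|^2)\to\rho/2-\Delta=\rho-\delta$. This gives the limit for $N$.

For $S$ we work on $L_0^2$, where $U^\alpha=G(I+\alpha G)^{-1}$. The operator $R:=\operatorname{Re}G$ is positive semidefinite and of trace class. Put
$$\Gamma_0:=I+\alpha^2G^*G,\qquad\Gamma:=(I+\alpha G)^*(I+\alpha G)=\Gamma_0+2\alpha R.$$
Since $(I+\alpha G)^*(\operatorname{Re}U^\alpha)(I+\alpha G)=R+\alpha G^*G$, we have
$$\tau(\alpha)-1/\alpha=\operatorname{tr}\big[(R+\alpha G^*G)\Gamma^{-1}\big].$$
Now $\Gamma^{-1}=\Gamma_0^{-1}-2\alpha\Gamma_0^{-1}R\Gamma^{-1}$ and $\|\alpha^2G^*G\,\Gamma_0^{-1}\|\le1$. Writing $\|\cdot\|_1$ for the trace norm, we deduce that
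$$\Big|\tau(\alpha)-\frac1\alpha-\sum_n\frac\alpha{\alpha^2+s_n^{-2}}\Big|\le3\|R\Gamma^{-1}\|_1 .$$
As $G$ is injective and $0\le\Gamma^{-1}\le\Gamma_0^{-1}\le I$, the self-adjoint operators $\Gamma^{-1}$ tend strongly to $0$ as $\alpha\to\infty$. Hence the right side tends to $0$, and the sum tends to $\rho/2$. $\square$

We can now treat the conjecture in [10; Rem. (5.13)]. Let $\overline E$ be a Ray–Knight compactification of $E$. The extended resolvent $\overline U^\alpha$ preserves $C(\overline E)$, and the *Ray space* [12] is the set of $x\in\overline E$ for which $\overline U^1(x,\cdot)$ is carried by $E$. The conjecture is that $\kappa<\infty$ if and only if the Ray space is all of $\overline E$. In the setting of [10], $U^1(x,\cdot)\ll\pi$ for every $x\in E$.

**(3.13) Corollary.** *If $U^1(x,\cdot)\ll\pi$ for all $x\in E$ and $\kappa<\infty$, then the Ray space is $\overline E$.*

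*Proof.* Take $m$ as in (3.1)(iii), and let $g\ge0$ be bounded and Borel. Then $U^1g\le m(g)$ a.e. Since $U^1g=\lim_{\beta\to\infty}\beta U^{1+\beta}U^1g$, the inequality holds everywhere on $E$. For $g\in C(\overline E)$ it extends to $\overline E$ by continuity. Thus $\overline U^1(x,\cdot)\le m$ for all $x\in\overline E$, and $m$ is carried by $E$. $\square$

The converse is false, even for reversible chains; see Example (6.5).

## 4. The Trace Formula

*Proof of Proposition (3.6)(a).* If $y$ is not regular, then $\mathbf P^y[T_y>0]=1$ by the zero-one law. The visits to $y$ in $]0,\infty[$ then form a delayed, possibly terminating, renewal sequence $T^{(1)}<T^{(2)}<\cdots$. In particular no time is spent at $y$, so $\pi\{y\}=0$.

Let $y\in H$. Under $\mathbf P^\pi$ the process spends no time in a given $\pi$-null set. By the strong Markov property at $T_y$, the same holds under $\mathbf P^y$. Thus $U^\alpha(y,\cdot)\ll\pi$.

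The bounded function $x\mapsto\mathbf P^x[T_y<\infty]$ is excessive. It is therefore invariant in $L^2$, and so equal a.e. to a constant $p>0$. The Markov property gives $1-p=(1-p)\mathbf P^\pi[T_y>t]$ for all $t$, whence $p=1$.

Suppose $y$ is not regular. Then
$$\mathbf E^\pi\sum_ke^{-\alpha T^{(k)}}=\frac{c^\alpha(y)}{\alpha(1-\varphi^\alpha(y,y))}\in\,]0,\infty[.$$
By stationarity, the mean measure of the visits is $\nu\,dt$ for some $\nu\in\,]0,\infty[$, so the left side is $\nu/\alpha$. Hence $(1-\varphi^\alpha(y,y))/c^\alpha(y)=1/\nu$ for all $\alpha$. Letting $\alpha\downarrow0$ and $\alpha\uparrow\infty$ gives (3.7).

If $y$ is regular, we need only show that $c^n(y)\to\infty$. We have $c^n(y)\ge e^{-1}n\,\mathbf P^\pi[T_y\le1/n]$. Here $n\,\mathbf P^\pi[T_y\le1/n]$ is the mean number of intervals $](k-1)/n,k/n]$, $1\le k\le n$, that contain a visit to $y$. With positive probability there are infinitely many visits in $]0,1]$, so Fatou's lemma applies. $\square$

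*Proof of Proposition (3.6)(b).* Fix a bounded non-negative Borel version of $\hat U^\alpha f$ and rationals $0\le a<b$. Let $B:=\{a\le\hat U^\alpha f<b\}$. Call a bounded function $h\ge0$ *good* if
$$a\,\alpha\,\pi(h)\le\pi(fh)\le b\,\alpha\,\pi(h).$$
It suffices to show that $\varphi^\alpha(\cdot,y)$ is good for a.e. $y\in B$.

Bounded pointwise limits of good functions are good. If $g\ge0$ is bounded and vanishes off $B$, then $U^\alpha g$ is good, because $\pi(fU^\alpha g)=\pi(g\,\hat U^\alpha f)$ and $\alpha\pi(U^\alpha g)=\pi(g)$.

We use balayage at the Lebesgue penetration time of $B$. Put $A_t:=\int_0^t1_B(X_s)\,ds$ and $\sigma:=\inf\{t:A_t>0\}$, and define
$$R_nh(x):=\mathbf E^x\int_0^\infty e^{-\alpha t}h(X_t)\,ne^{-nA_t}\,dA_t.$$
We have $1-e^{-nA_s}=\int_0^sne^{-n(A_s-A_t)}\,dA_t$. So for bounded $g\ge0$, two applications of the Markov property give
$$R_nU^\alpha g(x)=\mathbf E^x\int_0^\infty e^{-\alpha s}g(X_s)(1-e^{-nA_s})\,ds=U^\alpha(n1_Bg_n)(x),$$
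where $g_n(x):=\mathbf E^x\int_0^\infty e^{-\alpha s-nA_s}g(X_s)\,ds$. Thus $R_nU^\alpha g$ is good.

The $\alpha$-excessive function $h=\varphi^\alpha(\cdot,y)$ is an increasing limit of such potentials $U^\alpha g$, so $R_nh$ is good. With $D_t:=\inf\{s>t:X_s=y\}$ and $D_\infty:=\infty$,
$$R_nh(x)=\mathbf E^x\int_0^\infty e^{-\alpha D_t}\,ne^{-nA_t}\,dA_t\longrightarrow\mathbf E^x[e^{-\alpha D_\sigma}],$$
because $t\mapsto D_t$ is right continuous. The limit is good. It remains to prove that $\mathbf P^\pi[D_\sigma=T_y]=1$ for a.e. $y\in B$.

On every path, $dA$-almost every $t$ is a point of right increase of $A$. Therefore
$$0=\mathbf E^\pi\int_0^11_{\{\sigma\circ\theta_t>0\}}\,dA_t=\int_B\mathbf P^y[\sigma>0]\,\pi(dy).$$
By the strong Markov property, $\sigma\le T_y$ almost surely, for a.e. $y\in B$. Then $D_\sigma=T_y$, except perhaps on $\{\sigma=T_y<\infty\}$. On that event $X_\sigma=y$, so it has positive probability for only countably many $y$. Among these, the non-atoms of $\pi$ form a null set. The atoms are regular, and for them $D_{T_y}=T_y$ almost surely. $\square$

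Formula (3.8) identifies the kernel only almost everywhere, so it does not yet give the trace. We must study the kernel near the diagonal, where it has a jump if states are irregular.

*Proof of Theorem (3.9).* Fix $\alpha$, and drop it from $\varphi^\alpha$, $c^\alpha$ and $\tau_B(\alpha)$.

*Step 1: if $\tau_B<\infty$, then $\pi(B\setminus H)=0$.* We use the second-moment method for occupation densities; compare [11], [14]. Define a random measure by
$$\mu(C):=\int_0^\infty e^{-\alpha t}1_{C\cap B}(X_t)\,dt.$$
The Markov property gives $\mathbf E^\pi[\mu(C)^2]=\alpha^{-1}\langle U^\alpha1_{C\cap B},1_{C\cap B}\rangle$. Hence
$$\mathbf E^\pi\sum_{C\in\mathcal P_n}\frac{\mu(C)^2}{\pi(C)}\le\frac{\tau_B}\alpha.$$
Almost surely, $\mu$ vanishes on all the null cells. The functions $\sum_C1_C\,\mu(C)/\pi(C)$ then form a martingale on $(E,\pi)$, and their $L^2$ norms increase with $n$. By the display, these norms are almost surely bounded. So $\mu\ll\pi$ almost surely.

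The measure $\mu$ is carried by the range $\{y:T_y<\infty\}$. By Fubini's theorem, the range almost surely meets $E\setminus H$ in a $\pi$-null set. Thus $\pi(B\setminus H)=\alpha\mathbf E^\pi[\mu(E\setminus H)]=0$.

*Step 2: reduction.* By Step 1, both sides of (3.10) are infinite if $\pi(B\setminus H)>0$. Both sides are also measures in $B$ that vanish on $\pi$-null sets. Indeed, for any orthonormal basis $(e_j)$,
$$\tau_B=\sum_j\int_B|(\operatorname{Re}U^\alpha)^{1/2}e_j|^2\,d\pi.$$
We may therefore assume that $c\ge\varepsilon>0$ on $B$.

Let $\Pi_n:=\sum_{C\in\mathcal P_n}\pi(C)^{-1}\,\pi|_C\otimes\pi|_C$. This is a symmetric probability on $E\times E$ with marginals $\pi$. Write
$$a:=\varphi(x,y),\qquad b:=\varphi(y,x),\qquad r(y):=\varphi(y,y).$$
By (3.8) and symmetry,
$$\operatorname{tr}_n(1_BU^\alpha1_B)=\int_{B\times B}\frac12\Big(\frac a{c(y)}+\frac b{c(x)}\Big)\,\Pi_n(dx,dy).\tag{4.1}$$

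For functions on $E\times E$, write $u\approx v$ if $\Pi_n[\,|u-v|>\gamma\,]\to0$ for every $\gamma>0$. If $\Phi$ is a $\pi$-measurable map of $E$ into a separable metric space, then
$$\operatorname{dist}(\Phi(x),\Phi(y))\approx0.\tag{4.2}$$
For an indicator this follows from $\int|1_C(x)-1_C(y)|\,d\Pi_n\le2\pi(|1_C-J_n1_C|)$. The general case follows by approximating $\Phi$ in probability by simple maps.

In particular $1_B(x)\approx1_B(y)$, $c(x)\approx c(y)$ and $r(x)\approx r(y)$. Taking $\Phi(y)=e^{-\alpha T_y}\in L^1(\mathbf P^\pi)$, we also get
$$\eta(x,y):=\mathbf E^\pi\big|e^{-\alpha T_x}-e^{-\alpha T_y}\big|\approx0.$$

*Step 3: $a+b\approx1+r(y)$ on $B\times B$.* On the diagonal, $\Pi_n$ is carried by the atoms of $\pi$, and there $a=b=r=1$. So let $x\ne y$ be points of $B$. The times $T_x$ and $T_y$ differ unless both are infinite. The strong Markov property at $T_x\wedge T_y$ gives
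$$\eta=(1-a)\,\mathbf E^\pi[e^{-\alpha T_x};T_x<T_y]+(1-b)\,\mathbf E^\pi[e^{-\alpha T_y};T_y<T_x]\ge(1-a\vee b)\,\frac\varepsilon\alpha.$$
Also, a trip from $y$ to $x$ and back is a return to $y$. Consequently
$$a\vee b\approx1,\qquad ab\le r(y).\tag{4.3}$$

For a lower bound, let $k_\beta(y,\cdot)$ be the density of $\beta U^{\alpha+\beta}(y,\cdot)$, which exists by Proposition (3.6)(a). The function $\varphi(\cdot,x)$ is $\alpha$-excessive. It differs from $\varphi(\cdot,y)$ by at most $1$ everywhere, and by at most $\eta$ in $L^1(\pi)$. Hence, for $M>0$,
$$\begin{aligned}b&\ge\int k_\beta(y,z)\varphi(z,x)\,\pi(dz)\\&\ge\int k_\beta(y,z)\varphi(z,y)\,\pi(dz)-M\eta-\int(k_\beta(y,z)-M)^+\,\pi(dz).\end{aligned}$$
The two integrals on the last line depend on $y$ alone, and $y$ has law $\pi$ under every $\Pi_n$. The first increases to $r(y)$ as $\beta\to\infty$. The second tends to $0$ as $M\to\infty$. Letting $n$, $M$, $\beta$ tend to infinity in that order, we find that $(r(y)-b)^+\approx0$.

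By symmetry $(r(x)-a)^+\approx0$. Combining these with (4.3) and $r(x)\approx r(y)$ gives $a\wedge b\approx r(y)$. This completes Step 3.

The integrand in (4.1), extended by $0$ off $B\times B$, is bounded by $1/\varepsilon$. By Steps 2 and 3 it is $\approx1_B(y)(1+r(y))/(2c(y))$. Letting $n\to\infty$ in (4.1) proves (3.10). $\square$

## 5. Eigenfunction Expansions

In this section $\kappa<\infty$ and almost every state is regular. The second condition is automatic if $\pi$ is purely atomic, and it holds in the setting of [10; Sect. 5]. By Theorem (3.2), the root vectors are complete and $N(r)=o(r)$. We now show how to recover a function from them.

Put $A:=-\mathcal L$, and let $E_r$ be the Riesz projection onto the finite-dimensional span of the root vectors with $|\lambda_n|\le r$. Define
$$b_\lambda(z):=\frac{1-z/\lambda}{1+z/\bar\lambda},\qquad B_r(z):=\prod_{|\lambda_n|>r}b_{\lambda_n}(z).$$
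Since $1-b_\lambda(z)=2z\operatorname{Re}(1/\lambda)/(1+z/\bar\lambda)$, the product converges near the disc $|z|\le r$, and $B_r\to1$ locally uniformly as $r\to\infty$. In particular $B_r(A)$ is defined on the range of $E_r$. Summation by tails of a Blaschke product is a standard device; see [20].

**(5.1) Theorem.** *(a) For every $f\in L^2$, $B_r(A)E_rf\to f$ in $L^2$ as $r\to\infty$. In particular, suppose the eigenvalues are simple, and let $f_n,\hat f_n$ be biorthonormal eigenfunctions of $\mathcal L$ and its adjoint. Then*
$$P_tf=\lim_{r\to\infty}\sum_{|\lambda_n|\le r}B_r(\lambda_n)\,e^{-\lambda_nt}\,\langle f,\hat f_n\rangle f_n,\qquad t\ge0.\tag{5.2}$$

*(b) Every closed $(P_t)$-invariant subspace of $L^2$ is the closed span of the root vectors it contains.*

*(c) Completeness survives killing. Precisely, let $D\in\mathcal E$, and let $(Q_t)$ be a strongly continuous semigroup on $L^2(D,\pi)$ with $0\le Q_tf\le P_tf$ for $f\ge0$. Then the root vectors of its generator are complete.*

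*Proof.* (a) We first show that $\operatorname{Re}\lambda_n>0$ for $n\ge1$. Suppose $\mathcal Lf=i\omega f$, with $f\ne0$ and $\omega\ne0$ real. Then $\mathbf E^\pi|f(X_t)-e^{i\omega t}f(X_0)|^2=0$. So $|f|$ is constant, and $f^k$ is an eigenfunction with eigenvalue $ik\omega$ for every $k\ge1$. This contradicts $N(r)=o(r)$.

By (2.4), for $\lambda=\lambda_n$ with $n\ge1$, the operator
$$b_\lambda(A)=-(\bar\lambda/\lambda)\big(I-2(\operatorname{Re}\lambda)U^{\bar\lambda}\big)$$
is a contraction. Let $f$ be a finite sum of root vectors. For large $s$, the product $\prod_{r<|\lambda_n|\le s}b_{\lambda_n}(A)$ annihilates $f-E_rf$. Applied to $f$, this product therefore converges to $B_r(A)E_rf$ as $s\to\infty$. Hence $\|B_r(A)E_rf\|\le\|f\|$. Also $B_r(A)E_rf\to f$, since $B_r\to1$ locally uniformly. Such $f$ are dense, so both statements extend to $L^2$.

(b), (c) Let $V^\alpha$ be the resolvent of the restricted or killed semigroup, which in either case is a contraction semigroup. We claim that $\operatorname{tr}\operatorname{Re}V^\alpha\le\tau(\alpha)$. In (b) this holds because $\operatorname{Re}V^\alpha$ is a compression of $\operatorname{Re}U^\alpha$. In (c) it holds because $\operatorname{tr}_n(1_DV^\alpha1_D)\le\operatorname{tr}_nU^\alpha$. Since $\tau(\alpha)\to\rho/2=0$, the constant $\Delta$ of Lemma (2.5) vanishes. $\square$

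## 6. Examples

**(6.1) Example.** Both bounds on $\delta$ are attained. For motion at unit speed around a circle of length $1$, we have $\kappa=1/2$ and $\rho=1$. The eigenvalues are purely imaginary, so $\delta=\rho/2$.

Next let $X$ move to the right at unit speed in $[0,1]$, wait on reaching $1$, and be reset to $0$ at rate $q>0$ wherever it is. Then
$$\pi(dy)=qe^{-qy}\,dy+e^{-q}\epsilon_1(dy),$$
where $\epsilon_1$ is the unit mass at $1$. The mean hitting times are bounded. A state $y\in\,]0,1[$ is visited at mean rate $qe^{-qy}$, and the state $1$ is regular, so $\rho=1$.

The law of $X_1$ does not depend on $X_0$. Thus $P_1=0$ on $L_0^2$, and there are *no* non-zero eigenvalues. Theorem (3.2) gives $\kappa=\delta=\rho=1$ for every $q$. As a check, $\mathbf E^0[T_y]=(e^{qy}-1)/q$ for $y>0$, and this has $\pi$-integral $1$.

**(6.2) Example.** Take an irreducible positive recurrent chain in discrete time on a countable set $I$. Let $\kappa_0$ be its Kemeny constant, defined with entry times. Let $X$ be the process on $I\times[0,1[$ whose second coordinate moves at unit speed modulo $1$, and whose first coordinate takes one step of the chain at the end of each lap.

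Kac's formula for mean return times gives $\rho=\operatorname{card}I$ and $\kappa=\kappa_0+1/2$. So the inequality $\kappa\ge\rho/2$ becomes Hunter's bound [15]
$$\kappa_0\ge(\operatorname{card}I-1)/2.$$
For infinite $I$ it is the theorem of Angel and Holmes [2] that $\kappa_0=\infty$.

**(6.3) Example.** Wrap a real Lévy process with exponent $\psi$ around the unit circle, and assume $\psi(n)\ne0$ for integers $n\ne0$. The characters form an orthonormal basis of eigenfunctions of $-\mathcal L$, with eigenvalues $\psi(n)$. Here $c^\alpha(y)$ does not depend on $y$. So (3.10) says that points are hit if and only if
$$\sum_n\operatorname{Re}\frac1{1+\psi(n)}<\infty,$$
which is the Kesten–Bretagnolle test. In that case Theorem (3.2) gives
$$\kappa=\sum_{n\ne0}\operatorname{Re}\frac1{\psi(n)}+\frac\rho2,\qquad\rho=\varpi\lim_{r\to\infty}\frac{N(r)}r.$$

For the asymmetric Cauchy process, $\psi(n)=|n|+ibn\log|n|$ with $0<|b|\le2/\varpi$. Then $\rho=0$, in agreement with [22], and
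$$\kappa=2\sum_{n\ge1}\frac1{n(1+b^2\log^2n)}<\infty .$$
Here $\sum_n1/|\lambda_n|=\infty$, so the real parts in (1.2) are needed for absolute convergence. The sector condition fails too. Nevertheless, by Theorem (5.1)(c), the process killed on leaving any open set has complete root vectors.

**(6.4) Example.** Even for a non-explosive chain, $\kappa<\infty$ does not force $G$ to be of trace class. Attach to a state $0$ disjoint directed loops. The $j$th loop has $n_j=2^j$ further states, each with mean holding time $j^{-2}/n_j$, and it is entered from $0$ at rate $2^{-j}$.

For $y$ on the $j$th loop, the renewal-reward theorem gives $\pi\{y\}(\mathbf E^y[T_0]+\mathbf E^0[T_y])=j^{-2}/n_j$. Since $\mathbf E^x[T_y]\le\mathbf E^x[T_0]+\mathbf E^0[T_y]$, we get $\kappa\le\sum_jj^{-2}$. So Proposition (2.1) applies.

Let $V$ be the potential operator of the chain killed at $0$. Then $Gf=Vf-\pi(Vf)$ for $f\in L_0^2$. The measure $\pi$ is uniform on each loop. On the $j$th loop, $V$ is $j^{-2}/n_j$ times the $n_j\times n_j$ triangular matrix of ones, and that matrix has trace norm of order $n_j\log n_j$. As $\sum_jj^{-2}\log n_j=\infty$, neither $V$ nor $G$ is of trace class.

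**(6.5) Example.** Let $E=\{0,1,\frac12,\frac13,\dots\}$, a compact subset of the line. Let $X$ jump from $0$ to $1/n$ at rate $2^{-n}$, and from $1/n$ to $0$ at rate $n$. This is a reversible positive recurrent Hunt process that hits all points, and all its states are regular. So it satisfies every hypothesis of [10; Sects. 3–5].

For bounded $f$,
$$U^\alpha f(1/n)=\frac{f(1/n)+nU^\alpha f(0)}{\alpha+n}\longrightarrow U^\alpha f(0),\qquad n\to\infty.$$
Thus all potentials of bounded functions are continuous, and so are all members of the Ray cone. Hence $E$ is compact in the Ray topology, and the Ray space is $\overline E=E$.

On the other hand, $U^1(1/n,\{1/n\})\ge1/(1+n)$, so no finite measure dominates the resolvent. By Theorem (3.1), $\kappa=\infty$. This disproves the remaining direction of the conjecture in [10; Rem. (5.13)].
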